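\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\se}{\mathsf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Supp}{Supp}
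\DeclareMathOperator{\Ent}{Ent}

\title[Traveling waves and phase diffusion in the Kuramoto model]{Disorder-induced traveling waves and phase diffusion in the stochastic Kuramoto model up to exponential times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ noisy Kuramoto rotators with quenched frequencies. Lu\c con and Poquet proved that the synchronized profile drifts on the time scale $\sqrt N$, for a symmetric disorder that takes finitely many, sufficiently small values and a system that starts nearly synchronized. We describe the motion up to times exponential in $N$, near any linearly stable wave and for any law of the frequencies: the phase is a rotation at a sample-dependent speed plus a Brownian motion. We then verify the stability hypothesis without perturbation theory. With unit noise, it holds at every supercritical coupling for every symmetric law on $[-1/\sqrt8,1/\sqrt8]$, and beyond this interval unstable synchronized profiles appear. For symmetric laws on $[-1/\pi,1/\pi]$ we construct an explicit Lyapunov functional for the non-reversible mean-field equation. This removes every assumption on the initial condition, for these laws and for all laws weakly close to them.
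\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long time dynamics in a random environment}
On bounded time intervals, a large population of mean-field rotators follows a deterministic equation. When this equation has a stable circle of synchronized states, nothing holds the population at a given point of the circle, and finite-size effects accumulate. They have two sources: the thermal noise, and the discrepancy between the sample of frequencies and its law. Lu\c con and Poquet \cite{LP} proved that the second one produces a traveling wave at times of order $\sqrt N$, as observed numerically in \cite{BS}. Our purpose is to capture both effects for exponentially long times, with a general disorder of explicit size and an arbitrary initial condition.

\subsection{The model and its mean-field limit}
Let $\T=\R/2\pi\mathbb Z$ and $K>0$. Given frequencies $\go_1,\dots,\go_N\in\R$, which may depend on $N$, and independent standard Brownian motions $B_j$, consider
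\begin{equation}\label{eq:sde}
\dd\varphi_j=\go_j\dd t-\frac KN\sum_{l=1}^N\sin(\varphi_j-\varphi_l)\dd t+\dd B_j,\qquad j=1,\dots,N .
\end{equation}
The frequencies are deterministic, so all statements are quenched. The small parameter $\delta$ of \cite{LP} is absorbed in the $\go_j$. We write $\cL_N$ for the generator of \eqref{eq:sde} and
\[
\mu_{N,t}=\frac1N\sum_j\delta_{(\varphi_j(t),\go_j)},\qquad \gl_N=\frac1N\sum_j\delta_{\go_j},\qquad z(\mu)=\int e^{i\theta}\mu(\mathrm d\theta,\mathrm d\go).
\]
Probability measures carry the bounded Lipschitz distance $d$, which metrizes weak convergence.

A \emph{rotator in the field} $H(t)\in\C$ is a solution of $\dd X=(\go+\Im(H(t)e^{-iX}))\dd t+\dd B$. Each $\varphi_j$ is a rotator in the field $Kz(\mu_{N,t})$. The mean-field flow $S_t\mu$ is the law of $(X_t,\go)$ when $(X_0,\go)$ has law $\mu$ and $H(t)=Kz(S_t\mu)$, see \cite{DH}. The conditional densities $p_\go$ then solve
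\begin{equation}\label{eq:pde}
\partial_tp_\go=\tfrac12\partial_\theta^2p_\go-\partial_\theta\big[(\go+K\Im(ze^{-i\theta}))p_\go\big].
\end{equation}

\subsection{Stationary profiles and traveling waves}
For $\go\in\R$ and $h\ge0$, let $P_t=P_t^{\go,h}$ be the semigroup generated by $L=\frac12\partial_\theta^2+(\go-h\sin\theta)\partial_\theta$. Put $\Phi(x)=2\go x+2h\cos x$ and define a probability density on $\T^2$ by
\begin{equation}\label{eq:pair}
\varpi(x,y)=Z^{-1}e^{\Phi(x)-\Phi(y)},\qquad x<y<x+2\pi .
\end{equation}
Its marginals $q=q_{\go,h}$ and $\tilde q=\tilde q_{\go,h}$ satisfy
\begin{equation}\label{eq:q}
q'=\Phi'q-J,\qquad \tilde q\,'=-\Phi'\tilde q+J,\qquad J=(1-e^{-4\pi\go})/Z .
\end{equation}
Hence $q$ is the invariant density of $L$ and $\tilde q_{\go,h}=q_{-\go,h}(\cdot+\pi)$. Note that $\max q\le e^{8h}\min q$ for every $\go$. Let $\se(\theta)=e^{i\theta}$ and
\[
a(\go,h)=\int_\T\se\,q=\overline{a(-\go,h)},\qquad \rho(\go,h)=\go-h\Im a(\go,h)=\pi J .
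\]
The number $\rho$ is the mean velocity of the rotator. We use the classical formulas for these quantities (see \cite{Ris,Sak}) in the form
\begin{equation}\label{eq:series}
\Re a=\tfrac14\partial_h\log\cZ,\qquad \rho=\frac{\go}{\cZ},\qquad \cZ=\sum_{n\ge0}\zeta_nh^{2n},\qquad \zeta_n=\binom{2n}n\prod_{l=1}^n\frac1{l^2+4\go^2}.
\end{equation}
Here $\cZ=Z(\go,h)/Z(\go,0)$. To get the series, expand the Bessel function in $Z=4\pi\int_0^\pi e^{-4\go t}I_0(4h\sin t)\dd t$ and note that $s_n=\int_0^\pi e^{-4\go t}\sin^{2n}t\dd t$ satisfies $(4n^2+16\go^2)s_n=2n(2n-1)s_{n-1}$. In particular all derivatives of $a$ are bounded, uniformly in $\go$ and locally uniformly in $h>0$.

A \emph{wave} for a law $\gl$ on $\R$ is a pair $(h,c)$, with $h>0$, such that
\begin{equation}\label{eq:wave}
h=K\int a(\go-c,h)\,\gl(\mathrm d\go).
\end{equation}
The measures $Q_\psi=q_{\go-c,h}(\theta-\psi)\dd\theta\,\gl(\mathrm d\go)$ then satisfy $S_tQ_\psi=Q_{\psi+ct}$. We set
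\[
M=\{Q_\psi:\psi\in\T\},\qquad M^\gep=\{\mu:d(\mu,M)\le\gep\},\qquad K_c=\Big(\int\frac{\gl(\mathrm d\go)}{1+4\go^2}\Big)^{-1}.
\]
The stationary solutions of \eqref{eq:pde} are the waves with $c=0$ and the incoherent state $Q_{\rm inc}=\frac{\mathrm d\theta}{2\pi}\otimes\gl$.

\section{Main results and strategy of proof}

\subsection{The results}
\subsubsection{Admissible disorder and linear stability}
We call the disorder \emph{admissible} for $\gl$ if $\gl_N\to\gl$ weakly. No rate and no moment is required.

Identify $\C$ with $\R^2$, with basis $\mathbf 1,\mathbf i$, and put $V_\eta=\Im(\eta e^{-i\theta})\partial_\theta$. The response of a wave to a change $\eta$ of the field is given by the real $2\times2$ matrices
\begin{equation}\label{eq:k}
k(t)\eta=K\iint q_{\go-c,h}\,V_\eta P^{\go-c,h}_t\se\dd\theta\,\gl(\mathrm d\go).
\end{equation}
They decay exponentially by Lemma~\ref{lem:semigroup}. A hat denotes the Laplace transform. By rotation invariance, $\cE(s)=\det(I-\hat k(s))$ vanishes at $0$, see \eqref{eq:R}.

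\begin{definition}
A wave is \emph{linearly stable} if $0$ is a simple zero of $\cE$ and $\cE$ has no other zero in $\{\Re s\ge0\}$.
\end{definition}

A linearly stable wave persists under weak perturbations of $\gl$ (Section~\ref{sec:persist}). We denote by $(h_N,c_N)$ the solution of \eqref{eq:wave} for $\gl_N$ that is close to $(h,c)$.

\subsubsection{Main results}
\begin{theorem}\label{th:main}
Let $\gl$ be any probability measure on $\R$ and $(h,c)$ a linearly stable wave. There are $\gep_0>0$, $\sigma\ge1$ and $\beta\in\R$ such that, for every admissible disorder, there exist $\alpha>0$ and deterministic speeds
\[
v_N=c_N+\frac{\beta+o(1)}N
\]
with the following property. Suppose that, for some constant $C_0$,
\begin{equation}\label{eq:H}\tag{H}
\bP\big(\mu_{N,t}\in M^{\gep_0}\text{ for some }t\le C_0\log N\big)\to1 .
\end{equation}
Let $t_N=(C_0+1)\log N$, and let $(\Psi^N_t)_{t\ge t_N}$ be a continuous determination of $\arg z(\mu_{N,t})$, stopped if $|z|$ falls to $h/(2K)$.
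\begin{enumerate}
\item[(i)] For every $\gep>0$ there is $\alpha_\gep>0$ such that
\[
\bP\Big(\sup_{t_N\le t\le e^{\alpha_\gep N}}d\big(\mu_{N,t},Q_{\Psi^N_t}\big)\le\gep\Big)\to1 .
\]
\item[(ii)] For every sequence $N\le T_N\le e^{\alpha N}$, the process
\[
\sqrt{N/T_N}\,\big(\Psi^N_{t_N+T_Nt}-\Psi^N_{t_N}-v_NT_Nt\big),\qquad t\ge0,
\]
converges in law, locally uniformly, to $\sigma W$, where $W$ is a standard Brownian motion.
\end{enumerate}
If $\mu_{N,0}\to\mu_0$ in probability and $d(S_t\mu_0,M)\to0$, then \eqref{eq:H} holds and $\Psi^N_{t_N}-v_Nt_N$ converges in probability, modulo $2\pi$, to a constant $\theta_0(\mu_0)$. This applies to every $\mu_0\in M^{\gep_0}$ with frequency marginal $\gl$.
\end{theorem}

The second theorem verifies the hypotheses of the first.

\begin{theorem}\label{th:range}
Let $\gl$ be symmetric, with $\Supp\gl\subset[-\Omega,\Omega]$.
\begin{enumerate}
\item[(a)] If $\Omega\le1/\sqrt8$, there is no wave with $c=0$ when $K\le K_c$. For every $K>K_c$ there is exactly one, and it is linearly stable. The constant is sharp in the following sense: if $\gl=\frac12(\delta_\go+\delta_{-\go})$ with $\go>1/\sqrt8$, then for $K$ slightly below $K_c$ there are at least two such waves, and one of them is unstable.
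\item[(b)] If $\Omega\le1/\pi$ and $K>K_c$, then \eqref{eq:H} holds for \emph{arbitrary} initial conditions. Moreover, every law $\gl'$ in a weak neighborhood of $\gl$, symmetric or not and bounded or not, has a linearly stable wave for which \eqref{eq:H} holds for arbitrary initial conditions.
\item[(c)] For every $\Omega<\infty$ and all sufficiently large $K$, there is exactly one wave with $c=0$, and it is linearly stable.
\end{enumerate}
\end{theorem}

In the symmetric case the coefficients are explicit.

\begin{proposition}\label{prop:coef}
In Theorem~\ref{th:main}, let $\gl$ be symmetric and $c=0$. Then $\beta=0$, the number $\kappa=\int(1-\partial_\go\rho(\go,h))\gl(\mathrm d\go)$ is not zero, and
\[
\sigma^2=\frac1{\kappa^2}\iint(1-2\pi\tilde q_{\go,h})^2q_{\go,h}\dd\theta\,\gl(\mathrm d\go),\qquad
c_N=\frac1{\kappa N}\sum_{j=1}^N\big(\go_j-\rho(\go_j,h)\big)+O(e_N^2),
\]
where $e_N=|\int a(\cdot,h)\dd(\gl_N-\gl)|+|\int\nabla a(\cdot,h)\dd(\gl_N-\gl)|$.
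\end{proposition}

\subsubsection{Some particular cases}
\emph{The time scale $\sqrt N$.} In the setting of \cite{LP}, the frequencies take finitely many values $\delta\go^l$, and $\xi_N=\sqrt N(\gl_N-\gl)$. Theorem~\ref{th:main} with $T_N=N$ gives $\Psi^N_{\sqrt Nt}=\theta_0+b(\xi_N)t+o(1)$ as soon as $|\xi_N|=o(N^{1/4})$, where
\[
b(\xi)=\frac1\kappa\sum_l\xi^l\big(\delta\go^l-\rho(\delta\go^l,h)\big)=\delta\sum_l\xi^l\go^l+O(\delta^3).
\]
The expansion follows from \eqref{eq:series}. On probability measures on $\T$, weak and $H^{-1}$ convergence coincide. We thus recover the main theorem of \cite{LP}, with a closed formula for $b$, whenever $\delta\max_l|\go^l|\le1/\sqrt8$ and $K>K_c$.

\emph{Symmetric samples.} If $\gl_N$ is symmetric, then $c_N=0$ and the phase on the time scale $N$ is a Brownian motion without drift. If $\gl_N-\gl$ is of order $1/N$, the drift and the diffusion appear together. Diffusive behavior in these regimes was anticipated in \cite[Section 2.1.3]{LP}.

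\emph{Independent frequencies.} An i.i.d.\ sample is almost surely admissible. Theorem~\ref{th:range}(b) at $\gl=\delta_0$ covers, for each $K>1$, the frequencies $\delta\go_j$ with $\go_j$ of \emph{any} law and $\delta$ small. In the symmetric case $\sqrt Nc_N$ is asymptotically Gaussian, with variance $\kappa^{-2}\int(\go-\rho)^2\dd\gl$. This holds even for the Cauchy law, because $|\go-\rho|\le h$.

\subsubsection{Optimality and open questions}
The exponential horizon cannot be improved, except for the constant. Indeed, for uncoupled rotators $\bE|z(\mu_{N,T})|^2\le e^{-T}+1/N$, and their law on $[0,T]$ has relative entropy at most $K^2TN/2$ with respect to that of \eqref{eq:sde}. So, for a large fixed $T$ and from any configuration, \eqref{eq:sde} reaches $|z|\le h/(2K)$ at time $T$ with probability at least $e^{-CN}$. With high probability it does so before time $e^{2CN}$.

We do not know whether $1/\pi$ can be replaced by $1/\sqrt8$ in (b). Nor do we prove linear stability for all symmetric unimodal laws and all $K>K_c$. For such laws, Theorem~\ref{th:main} reduces the local problem to locating the zeros of $\cE$.

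\subsection{Links with existing results}
\subsubsection{The case without disorder}
When $\gl=\delta_0$ the model is reversible and \eqref{eq:pde} has a free energy. Linear stability is proved in \cite{BGPa}, global convergence in \cite{GPP}, and the Brownian motion of the phase on the scale $N$ in \cite{BGPo,Dahms}. Proposition~\ref{prop:coef} gives back the value $\sigma^2=(1-I_0(2h)^{-2})^{-1}$ of \cite{BGPo}. See \cite{DT} for estimates that are uniform in time modulo rotations.

\subsubsection{Disordered rotators}
Existence and local stability of waves for bounded and sufficiently weak disorder are due to Giacomin, Lu\c con and Poquet \cite{GLP}. Their perturbation argument is the source of the threshold $\delta(K)$ in \cite{LP}. The value $1/\sqrt8$ is known from the local analysis of the bifurcation at $K_c$ for two frequencies \cite{BNS,CD}. What is new in (a) is stability along the whole branch. The restriction on the initial condition in \cite{LP} is attributed there to the lack of a Lyapunov functional. Section~\ref{sec:approach} supplies one.

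\subsubsection{Phase reduction}
Applying It\^o's formula to the asymptotic, or isochronal, phase is a known idea. It is used in \cite{GPS} for limit cycles in finite dimension, including exponentially long times, and in \cite{AM} for stochastic PDEs. In \cite{LP2} it yields a diffusion on the scale $N$ for a class of mean-field systems without disorder. Expressing the stability of a McKean--Vlasov equation through a Volterra kernel is also known, see \cite{Cor}.

\subsection{Strategy and organization of the paper}
We compare the system with the wave of $\gl_N$ rather than that of $\gl$, so that the drift due to the disorder is taken into account exactly. In Section~\ref{sec:phase} we construct the asymptotic phase by solving for the future of the field, with bounds that do not depend on the size of the frequencies. In Section~\ref{sec:dyn} we prove Theorem~\ref{th:main}. To go beyond the scale $N$, we show that the system forgets its configuration, modulo rotations, in a time of order $\log N$. Section~\ref{sec:approach} contains the Lyapunov functional and deduces Theorem~\ref{th:range}(b) from (a). Proposition~\ref{prop:coef} is proved in Section~\ref{sec:coef}, and Theorem~\ref{th:range}(a) and (c) in Section~\ref{sec:stab}. Three standard estimates are proved in the appendix. Constants $C$ may change from line to line and never depend on $N$.

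\section{The asymptotic phase}\label{sec:phase}
In this section and the next, $(h,c)$ is a linearly stable wave for $\gl$.

\subsection{Persistence of the wave}\label{sec:persist}
Let $R(t)=K\int\partial_\theta P_t^{\go-c,h}\se\dd Q_0$. By \eqref{eq:wave}, $R(0)=h\mathbf i$. Since $\partial_\theta L=L\partial_\theta-h\cos\theta\,\partial_\theta$ and $q$ is invariant, $R'=-hk\mathbf i$. Thus
\begin{equation}\label{eq:R}
R=h\mathbf i-k*(h\mathbf i),\qquad h(I-\hat k(s))\mathbf i=s\hat R(s),
\end{equation}
where $*$ is the convolution on $[0,\infty)$. It follows that $\cE(0)=0$ and
\begin{equation}\label{eq:jac}
h\,\cE'(0)=\det\big[(I-\hat k(0))\mathbf 1,\ \hat R(0)\big].
\end{equation}
By \eqref{eq:da}, the right-hand side is the Jacobian of $(h,c)\mapsto h-K\int a(\go-c,h)\dd\gl$. The implicit function theorem therefore gives a locally unique wave for every $\gl'$ close to $\gl$, continuous in $\gl'$.

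This wave is linearly stable. Indeed, by Lemma~\ref{lem:semigroup}, its function $\cE$ converges to that of $\gl$ as $\gl'\to\gl$, uniformly on a half-plane $\{\Re s\ge-\gamma\}$. Since $\cE\to1$ at infinity and $0$ is always a zero, Rouch\'e's theorem applies.

We write $(h_\mu,c_\mu)$ and $M_\mu$ for the wave and the circle associated with the frequency marginal of a measure $\mu$ close to $M$.

\subsection{One rotator in a converging field}
Fix $\gamma>0$ so small that $2\gamma<\gamma_0$ (see Lemma~\ref{lem:semigroup}) and that $0$ is the only zero of $\cE$ in $\{\Re s\ge-2\gamma\}$. Let $C_\gamma$ be the real Banach space of continuous $\eta:[0,\infty)\to\C$ with $\|\eta\|=\sup_te^{\gamma t}|\eta(t)|<\infty$. For a rotator $X$ of frequency $\go$, started at $\theta$ in the field $h'+\eta(t)$, put
\[
G(\theta,\go,h',\eta)(t)=\bE\,e^{iX_t}-a(\go,h').
\]

\begin{lemma}\label{lem:G}
For $0\le h'\le h+1$ and $\|\eta\|$ small, $G$ takes values in $C_\gamma$. The map $G$ and its derivatives of order at most $3$ in $(\theta,\eta)$ are bounded and Lipschitz in all variables, uniformly in $\go\in\R$. Moreover, $|\bE f(X_t)-\int fq_{\go,h'}|\le Ce^{-\gamma t}\|f\|_\infty$ for continuous $f$.
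\end{lemma}

\begin{proof}
Iterating Duhamel's formula gives
\[
\bE f(X_t)=P_tf+\sum_{n\ge1}\int_{0<s_1<\dots<s_n<t}P_{s_1}V_{\eta(s_1)}P_{s_2-s_1}\cdots V_{\eta(s_n)}P_{t-s_n}f\dd s .
\]
By Lemma~\ref{lem:semigroup}, $V_{\eta(s)}P_u$ has norm at most $C|\eta(s)|u^{-1/2}e^{-\gamma_0u}$ on $C^m(\T)$. Use $|\eta(s_1)|\le\|\eta\|e^{-\gamma s_1}$ and $|\eta(s_l)|\le\|\eta\|$ for $l\ge2$. Since $u^{-1/2}e^{-(\gamma_0-\gamma)u}$ is integrable, the $n$-th term comes from an $n$-linear map of $\eta$ and has $C^m$ norm at most $(C\|\eta\|)^ne^{-\gamma t}\|f\|_{C^m}$. Changing one factor at a time and using \eqref{eq:lip}, we get a bound of the same form for its Lipschitz constant in $(\go,h')$.

The term $P_t\se-a$ is $O(e^{-\gamma_0t})$ in $C^m$. So is its Lipschitz constant in $(\go,h')$, by \eqref{eq:lip}, since it is determined by its $\theta$-derivative and by having mean zero under $q$. Take $m=4$ for the claims on $G$ and $m=0$ for the last one.
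\end{proof}

\subsection{Construction of the phase}
\begin{proposition}\label{prop:phase}
There are $\gep_0>0$ and a continuous map $\Xi=(\Theta,\eta):M^{2\gep_0}\to\T\times C_\gamma$, with $\eta$ bounded, such that for all $t\ge0$
\begin{equation}\label{eq:attract}
Kz(S_t\mu)=e^{i(\Theta(\mu)+c_\mu t)}\big(h_\mu+\eta(\mu)(t)\big),\qquad d(S_t\mu,M_\mu)\le Ce^{-\gamma t}.
\end{equation}
There are also bounded, continuous, rotation invariant maps $\Xi_r=(\Theta_r,\eta_r)$, $r=1,2$, from $M^{2\gep_0}\times\T\times\R$ to $\R\times C_\gamma$, with the following property. If $\mu$ is the empirical measure of $N$ rotators, then $\Xi(\mu)$ is a $C^2$ function of their angles, and
\begin{equation}\label{eq:gen}
\partial_{\varphi_j}\Xi=\frac1N\Xi_1(\mu;\varphi_j,\go_j),\qquad
\cL_N\Xi=\big(c_\mu,\partial_t\eta(\mu)\big)+\frac1N\int\Xi_2(\mu;\cdot)\dd\mu .
\end{equation}
\end{proposition}

\begin{proof}
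Let $g=G(\theta-\psi,\go-c_\mu,h_\mu,\eta)$. Pass to the rotating frame and use \eqref{eq:wave}. We see that $e^{i(\psi+c_\mu t)}(h_\mu+\eta(t))$ is the field of $S_t\mu$ if and only if
\[
\cF(\psi,\eta;\mu):=\eta-K\int g\dd\mu=0 .
\]
By Lemma~\ref{lem:G}, $\cF$ is $C^3$ in $(\psi,\eta)$, with derivatives continuous in $(\psi,\eta,\mu)$. It vanishes at $(0,0;Q_0)$. By \eqref{eq:R}, its differential $D=\partial_{(\psi,\eta)}\cF$ at this point is
\begin{equation}\label{eq:D}
D(\psi,\eta)=\eta-k*\eta+\psi R=u-k*u,\qquad u=\eta+\psi h\mathbf i .
\end{equation}
For $f\in C_\gamma$, the Volterra equation $u-k*u=f$ has the unique solution $u=f+r*f$. By Lemma~\ref{lem:volterra}, $r(t)=r_\infty+O(e^{-2\gamma t})$, and the range of $r_\infty$ lies in $\ker(I-\hat k(0))$. This kernel is $\R\mathbf i$, because the zero of $\cE$ is simple. Hence $u\in\R\mathbf i\oplus C_\gamma$ and $D$ is invertible.

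The implicit function theorem, with $\mu$ as a parameter, defines $\Xi$ on a ball around $Q_0$ on which $D^{-1}$ stays bounded. The first identity in \eqref{eq:attract} determines $\Xi(\mu)$ uniquely, so the rotated copies of this construction agree on their overlaps. The second part of \eqref{eq:attract} follows from the last claim of Lemma~\ref{lem:G}.

Now let $\mu$ be empirical. Differentiating $\cF=0$ twice in $\varphi_j$ gives
\[
\partial_{\varphi_j}\Xi=\frac{\Xi_1}N,\qquad \partial^2_{\varphi_j}\Xi=\frac KND^{-1}\partial_\theta^2g+\frac{2\,\Xi_2}{N^2},
\]
evaluated at $(\varphi_j,\go_j)$, where
\[
\Xi_1=KD^{-1}\partial_\theta g,\qquad \Xi_2=D^{-1}\big(K\,\partial_\theta\partial_\Xi g[\Xi_1]-\tfrac12\partial_\Xi^2\cF[\Xi_1,\Xi_1]\big).
\]
These two formulas define bounded, continuous, rotation invariant maps for all $\mu\in M^{2\gep_0}$. Summing over $j$,
\[
\cL_N\Xi=KD^{-1}\int\Big(\tfrac12\partial_\theta^2g+\big(\go+K\Im(ze^{-i\theta})\big)\partial_\theta g\Big)\dd\mu+\frac1N\int\Xi_2\dd\mu .
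\]
Differentiating $\cF(\Xi(S_t\mu);S_t\mu)=0$ shows that the first term is the right derivative of $\Xi(S_t\mu)$ at $t=0$. By \eqref{eq:attract}, $\Xi(S_t\mu)=(\Theta(\mu)+c_\mu t,\eta(\mu)(t+\cdot))$, and \eqref{eq:gen} follows.
\end{proof}

We decrease $\gep_0$ so that $|z|>h/(2K)$ and $|\arg z-\Theta|<1$ on $M^{2\gep_0}$. Set
\[
\beta(\mu)=\int\Theta_2(\mu;\cdot)\dd\mu,\qquad \sigma^2(\mu)=\int\Theta_1(\mu;\cdot)^2\dd\mu,
\]
extended by $0$ outside $M^{2\gep_0}$. These functions are constant on $M$, and their values there are the constants $\beta$ and $\sigma^2$ of Theorem~\ref{th:main}. By \eqref{eq:D}, $\int\Xi_1(Q_0;\cdot)\dd Q_0=D^{-1}R=(1,0)$. Hence $\sigma\ge1$.

\section{Dynamics on the manifold $M$}\label{sec:dyn}
We fix an admissible disorder and take $N$ large.

\subsection{Staying close to the manifold}
\begin{lemma}\label{lem:stay}
For $0<\gep\le\gep_0$ there are $\gep'\in(0,\gep)$ and $T_\gep,\alpha_\gep>0$ such that the following holds. If $\mu_{N,0}\in M^{\gep_0}$, then with probability at least $1-e^{-\alpha_\gep N}$ we have $\mu_{N,t}\in M^\gep$ for all $t\in[T_\gep,e^{\alpha_\gep N}]$. If $\mu_{N,0}\in M^{\gep'}$, the same is true on $[0,e^{\alpha_\gep N}]$.
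\end{lemma}

\begin{proof}
Consider measures $\mu\in M^{\gep_0}$ with marginal $\gl_N$. By \eqref{eq:attract}, $d(S_t\mu,M)\le Ce^{-\gamma t}+o(1)$ as $N\to\infty$. Together with the continuity of the flow and the invariance of the compact set $M$, this gives $\gep'$ such that $S_t\mu\in M^{\gep/2}$ for all $t\ge0$ when $\mu\in M^{\gep'}$. It also gives $T_\gep$ such that $S_{T_\gep}\mu\in M^{\gep'/2}$ when $\mu\in M^{\gep_0}$. Apply Lemma~\ref{lem:finite} with precision $\gep'/2$ on successive intervals of length $T_\gep$, and take a union bound.
\end{proof}

Let $\gep_1$ be the value of $\gep'$ for $\gep=\gep_0$. Suppose that $\mu_{N,0}\in M^{\gep_1}$, and let $\tau$ be the exit time from $M^{\gep_0}$. Let $\Theta_t$ be a continuous lift of $\Theta(\mu_{N,t})$, continued after $\tau$ with slope $c_N$. By \eqref{eq:gen} and It\^o's formula, up to time $\tau$,
\begin{equation}\label{eq:ito}
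\dd\Theta_t=\Big(c_N+\frac{\beta(\mu_{N,t})}N\Big)\dd t+\dd\mathcal M_t,\qquad \dd\langle\mathcal M\rangle_t=\frac{\sigma^2(\mu_{N,t})}N\dd t,
\end{equation}
where $\mathcal M$ is a continuous martingale.

Next, fix $t\le N$ and apply It\^o's formula to $s\mapsto\eta(\mu_{N,s})(t-s)$ on $[0,t\wedge\tau]$. The term $\partial_t\eta$ in \eqref{eq:gen} cancels. The remaining drift is $O(e^{-\gamma(t-s)}/N)$, and the bracket grows at rate $O(e^{-2\gamma(t-s)}/N)$. The initial value is $O(e^{-\gamma t})$ and $\bP(\tau<N)$ is exponentially small. Therefore
\begin{equation}\label{eq:field}
\bE\big|Kz(\mu_{N,t})-h_Ne^{i\Theta_t}\big|^2\le C\big(e^{-2\gamma t}+N^{-1}\big),\qquad t\le N .
\end{equation}

\subsection{Loss of memory modulo rotations}
\begin{lemma}\label{lem:mix}
There are $p_*>0$ and times $\ell_N\to\infty$, with $\ell_N=O(\log N)$, such that the following holds. For any two initial configurations with empirical measures in $M^{\gep_1}$, the laws of $\varphi(\ell_N)$ modulo global rotations are at total variation distance at most $1-p_*$.
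\end{lemma}

\begin{proof}
Let $W_2$ be the Wasserstein distance for the unnormalized Euclidean distance on $\T^N$. Let $\mathcal P_t$ be the semigroup of a diffusion on $\T^N$ with unit noise and $\Lambda$-Lipschitz drift. Then
\begin{equation}\label{eq:entW}
\Ent(\nu\mathcal P_1\,|\,\nu'\mathcal P_1)\le\tfrac12(1+\Lambda)^2\,W_2(\nu,\nu')^2 .
\end{equation}
This is the usual coupling by change of measure. If $X$ starts from $x$, then $X_t+(1-t)(y-x)$ starts from $y$, equals $X_1$ at time $1$, and solves the same equation up to a drift of norm at most $(1+\Lambda)|x-y|$. Girsanov's theorem and the convexity of the entropy give \eqref{eq:entW}.

Let $\mathcal P^0_t$ be the semigroup of $N$ independent rotators with frequencies $\go_j-c_N$ in the constant field $h_N$. Its invariant law is $\Pi=\bigotimes_jq_{\go_j-c_N,h_N}$. The factors are bounded above and below, uniformly. By bounded perturbation and tensorization, $\Pi$ satisfies a logarithmic Sobolev inequality with a constant independent of $N$. This implies $W_2(\nu,\Pi)^2\le C\Ent(\nu|\Pi)$ by the Otto--Villani theorem, and the exponential decay of $\Ent(\nu\mathcal P^0_t|\Pi)$; see \cite[Chapters 5 and 9]{BGL}. The decay does not use reversibility, since the entropy dissipation is one half of the Fisher information in any case. With \eqref{eq:entW}, we find $T$ independent of $N$ such that
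\[
W_2(\nu\mathcal P^0_T,\Pi)\le\tfrac12W_2(\nu,\Pi)\qquad\text{for all }\nu .
\]

Let $\nu_s$ be the law of $(\varphi_j(s)-\Theta_s)_j$, for $s\le N-T$. The processes $u\mapsto\varphi_j(s+u)-\Theta_s-c_Nu$ are rotators with frequencies $\go_j-c_N$ in the field $H_u=Kz(\mu_{N,s+u})e^{-i(\Theta_s+c_Nu)}$. For $u\le T$, \eqref{eq:ito} and \eqref{eq:field} give
\[
\bE|\Theta_{s+u}-\Theta_s-c_Nu|^2\le C/N,\qquad \bE|H_u-h_N|^2\le C(e^{-2\gamma s}+1/N).
\]
Couple these processes with rotators in the field $h_N$ that have the same starting points and the same noises. Gronwall's lemma gives $W_2(\nu_{s+T},\nu_s\mathcal P^0_T)\le C(\sqrt Ne^{-\gamma s}+1)$, and hence
\[
W_2(\nu_{s+T},\Pi)\le\tfrac12W_2(\nu_s,\Pi)+C(\sqrt Ne^{-\gamma s}+1).
\]
Since $W_2(\nu_0,\Pi)\le\pi\sqrt N$, we get $W_2(\nu_s,\Pi)\le C$ at a time $s$ of order $\log N$, for both initial configurations.

Now apply \eqref{eq:entW} to the system \eqref{eq:sde}, whose drift is $2K$-Lipschitz and which commutes with rotations. At time $\ell_N=s+1$, the two laws modulo rotations have relative entropy at most $C$. By the Bretagnolle--Huber inequality, their total variation distance is at most $1-\frac12e^{-C}$.
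\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Statement (i) follows from Lemma~\ref{lem:stay}, applied at the hitting time of $M^{\gep_0}$, because $d(\mu,Q_{\arg z(\mu)})\to0$ as $d(\mu,M)\to0$.

For (ii), let $\alpha=\frac14\min(\alpha_{\gep_0},\alpha_{\gep_1})$, with the exponents of Lemma~\ref{lem:stay}, and fix a horizon $t_f$. With probability tending to one, the system is in $M^{\gep_1}$ at time $t_N$ and stays in $M^{\gep_0}$ during the whole period considered. There $\arg z-\Theta$ is bounded by $1$, and by (i) it tends to zero uniformly if $T_N\le N^2$. If $T_N>N^2$, the prefactor $\sqrt{N/T_N}$ tends to zero. By the Markov property, it thus suffices to prove (ii) for $\Theta_t$, with $t_N$ replaced by $0$, along any sequence of initial configurations in $M^{\gep_1}$.

\smallskip\noindent\textbf{The martingale.} For $s\ge T_\gep$, Lemma~\ref{lem:stay} applied at time $s-T_\gep$ gives $\bP(\mu_{N,s}\notin M^\gep,\,\tau>s)\le e^{-\alpha_\gep N}$. Hence, for $F=\beta(\cdot)$ and for $F=\sigma^2(\cdot)$,
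\begin{equation}\label{eq:avg}
\frac1{T_N}\int_0^{T_Nt_f}|F(\mu_{N,s})-F(Q_0)|\dd s\to0\quad\text{in probability}.
\end{equation}
The bracket of $\sqrt{N/T_N}\,\mathcal M_{T_Nt}$ therefore tends to $\sigma^2t$, and this martingale converges to $\sigma W$.

\smallskip\noindent\textbf{The drift.} Define a Markov chain $(Y_n)$ on the configurations in $M^{\gep_1}$, modulo rotations, as follows. Run \eqref{eq:sde} from $Y_n$ for a time $\ell_N$. The endpoint is $Y_{n+1}$ if it lies in $M^{\gep_1}$; otherwise $Y_{n+1}$ is a fixed configuration in $M^{\gep_1}$. Let $g_n$ be the integral of $\beta(\cdot)$ along this run, so that $|g_n|\le C\ell_N$.

A reset has probability at most $e^{-4\alpha N}$, so with high probability none occurs before time $T_Nt_f$. By Lemma~\ref{lem:mix}, any two transition laws of the chain are at distance at most $1-p_*/2$. The chain therefore has a unique invariant law. Let $\ell_N\beta_N$ be the mean of $g_0$ under this law. The function $u(y)=\sum_{n\ge0}(\bE_yg_n-\ell_N\beta_N)$ is bounded by $C\ell_N$, and
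\[
g_n-\ell_N\beta_N+u(Y_{n+1})-u(Y_n)
\]
are martingale differences bounded by $C\ell_N$. Doob's inequality gives
\[
\sup_{t\le T_Nt_f}\Big|\int_0^t\beta(\mu_{N,s})\dd s-\beta_Nt\Big|=O_{\bP}\big(\sqrt{\ell_NT_N}\big).
\]
Set $v_N=c_N+\beta_N/N$. In the scaling of (ii), the error above contributes $O_\bP(\sqrt{\ell_N/N})$, which tends to zero. This proves (ii). Comparing with \eqref{eq:avg} for $T_N=N$ shows that $\beta_N\to\beta$.

\smallskip\noindent\textbf{The initial phase.} If $d(S_t\mu_0,M)\to0$, choose $T$ with $S_T\mu_0\in M^{\gep_1/2}$. By Lemma~\ref{lem:finite}, $\mu_{N,T}\to S_T\mu_0$ in probability, so \eqref{eq:H} holds. Formula \eqref{eq:ito} on $[T,t_N]$, together with (i), gives the limit $\theta_0=\Theta(S_T\mu_0)-cT$. The last claim of the theorem is contained in \eqref{eq:attract}. \qed

\section{Approaching the manifold}\label{sec:approach}
In this section $\gl$ is symmetric, $\Supp\gl\subset[-1/\pi,1/\pi]$ and $K>K_c$. Since $1/\pi<1/\sqrt8$, Theorem~\ref{th:range}(a) applies. The stationary solutions are thus $Q_{\rm inc}$ and one linearly stable circle $M$.

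\subsection{An isoperimetric inequality}
\begin{lemma}\label{lem:iso}
Let $R>0$ be $C^1$ and $f$ be continuous on $\T$, with $\int f/R=0$. Put $\ell=\int\max(|R'|,|f|)$. Then $|\int Rf|\le\ell^2/4$.
\end{lemma}

\begin{proof}
Assume $\ell>0$ and let $\mathrm ds=\max(|R'|,|f|)\dd\theta$. Let $R^*$ be the increasing rearrangement of $R$ on $[0,\ell]$ with respect to $\mathrm ds$. For every $\varrho>0$,
\[
\Big|\int Rf\Big|=\Big|\int\Big(R-\frac{\varrho^2}R\Big)f\Big|\le\int_0^\ell\Big|R^*-\frac{\varrho^2}{R^*}\Big|\dd s .
\]
The function $R$ crosses each interval of its range at least twice, and $|\mathrm dR|\le\mathrm ds$. So $R^*$ is $\frac12$-Lipschitz. For $s_0\in[0,\ell]$ put
\[
\varrho=R^*(s_0),\qquad R_-=\varrho-s_0/2,\qquad R_+=\varrho+(\ell-s_0)/2 .
\]
The quantity $R_-R_+-\varrho^2$ is positive at $s_0=0$ and negative at $s_0=\ell$. Choose $s_0$ where it vanishes; then $R_->0$. The value $R^*(s)$ lies between $\varrho$ and $\varrho+(s-s_0)/2$, and $r\mapsto r-\varrho^2/r$ is increasing and vanishes at $\varrho$. The last integral is therefore at most
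\[
2\int_{R_-}^{R_+}\Big|r-\frac{\varrho^2}r\Big|\dd r=R_+^2+R_-^2-2\varrho^2=(R_+-R_-)^2=\frac{\ell^2}4 .\qedhere
\]
\end{proof}

\subsection{A Lyapunov functional}
Let $\mathcal A$ be the set of complete orbits $(\mu_t)_{t\in\R}$ of the flow with frequency marginal $\gl$. It is compact for locally uniform convergence. Along these orbits the field $H$ is uniformly bounded and Lipschitz. For $\go\in\Supp\gl$, the time-one transition densities of a rotator in such a field are bounded below, bounded in every $C^m$, and continuous in $(\go,H)$. By Doeblin's argument, the corresponding linear Fokker--Planck equation has a unique solution $p_\go(t,\cdot)$, $t\in\R$, made of probability densities. This solution is classical, it has the same three properties, and $\mu_t=p_\go(t,\theta)\dd\theta\,\gl(\mathrm d\go)$.

We pair each frequency with its opposite, seen from the antipodal point:
\[
p=p_\go,\qquad \tilde p=p_{-\go}(\cdot+\pi).
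\]
Let $y=y_\go$ be the positive function on $\T$ determined by
\begin{equation}\label{eq:y}
y'=4\pi\go\,(p-\tilde p),\qquad \int_\T\frac py=1 .
\end{equation}
It exists and is unique, since $\int p/y$ decreases from $+\infty$ to $0$ as the constant of integration increases. It is $C^1$ in time, continuous in $\go$ and in the orbit, and uniformly bounded above and below. Also $\int\tilde p/y=1$: this follows from $\int y'/y=0$ if $\go\ne0$, and from $y=1$ if $\go=0$. Define
\begin{equation}\label{eq:G}
\cG=\iint\Big(p\log p+\tilde p\log\tilde p-p\log y+\frac y{2\pi}\Big)\dd\theta\,\gl(\mathrm d\go)-2K|z|^2 .
\end{equation}
Evaluated at time $0$, this is a continuous function on $\mathcal A$. For $\gl=\delta_0$ it is an affine function of the usual free energy. In general, the formula is suggested by minimizing the relative entropy of a coupling of $p$ and $\tilde p$ with respect to the density \eqref{eq:pair} at $h=0$. The proof does not use this interpretation.

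\begin{proposition}\label{prop:lyap}
Along every orbit of $\mathcal A$ we have $\frac{\mathrm d}{\mathrm dt}\cG\le0$. If $\cG$ is constant, the orbit is stationary.
\end{proposition}

\begin{proof}
Let $V=2K\Re(\bar ze^{i\theta})$ and $b=2\go+V'$. Since $V(\cdot+\pi)=-V$, equation \eqref{eq:pde} reads
\[
2\partial_tp=-j',\quad j=bp-p',\qquad\qquad 2\partial_t\tilde p=-\tilde\jmath\,',\quad \tilde\jmath=-b\tilde p-\tilde p\,'.
\]
Put $m=4\pi\go\tilde p/y$ and $\tilde m=4\pi\go p/y$, so that $y'/y=\tilde m-m$. The functions $m$, $\tilde m$ and $b$ all have integral $4\pi\go$. Hence there are periodic functions $A,\tilde A$ with
\[
A'=\frac{p'}p+m-b,\qquad \tilde A'=\frac{\tilde p\,'}{\tilde p}-\tilde m+b .
\]
The function $\mathcal J=pm=\tilde p\tilde m$ satisfies
\begin{equation}\label{eq:currents}
j=\mathcal J-pA',\qquad \tilde\jmath=-\mathcal J-\tilde p\tilde A',\qquad \mathcal J'=(A'+\tilde A')\mathcal J .
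\end{equation}

By \eqref{eq:y}, $2\partial_ty=-4\pi\go(j-\tilde\jmath)$ up to a constant in $\theta$. This constant does not contribute to the derivative of \eqref{eq:G}, because $\int(\frac1{2\pi}-\frac py)=0$. So twice the time derivative of the $\theta$-integral in \eqref{eq:G} equals
\[
\int\Big[j\Big(\frac{p'}p-\frac{y'}y\Big)+\tilde\jmath\,\frac{\tilde p\,'}{\tilde p}-(j-\tilde\jmath)(2\go-\tilde m)\Big]
=\int\big(jA'+\tilde\jmath\tilde A'\big)+\int(j-\tilde\jmath)V'.
\]
The last integral is $2\int V\partial_t(p_\go+p_{-\go})$. By symmetry of $\gl$, its average is $4K\frac{\mathrm d}{\mathrm dt}|z|^2$. With \eqref{eq:currents} we obtain
\begin{equation}\label{eq:diss}
2\frac{\mathrm d\cG}{\mathrm dt}=-\int\Big[\cI_\go-\int_\T\mathcal J(A'-\tilde A')\Big]\gl(\mathrm d\go),\qquad
\cI_\go=\int_\T\big(pA'^2+\tilde p\tilde A'^2\big).
\end{equation}

For $\go=0$ we have $\mathcal J=0$. For $\go\ne0$, apply Lemma~\ref{lem:iso} with $R=|\mathcal J|^{1/2}$ and $f=\frac12R(A'-\tilde A')$. By \eqref{eq:currents}, $R'=\frac12R(A'+\tilde A')$. The Cauchy--Schwarz inequality then gives
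\[
\ell=\frac12\int\Big(\sqrt{|m|\,p}\;|A'|+\sqrt{|\tilde m|\,\tilde p}\;|\tilde A'|\Big)\le\frac12\sqrt{8\pi|\go|\,\cI_\go}.
\]
This inequality is strict if $\cI_\go>0$: equality would make $|A'|$ a positive multiple of $|m|$, whereas $A'$ vanishes somewhere. Therefore
\[
\Big|\int\mathcal J(A'-\tilde A')\Big|=2\Big|\int Rf\Big|\le\frac{\ell^2}2\le\pi|\go|\,\cI_\go ,
\]
with strict inequality at the end unless $\cI_\go=0$. As $\pi|\go|\le1$, the bracket in \eqref{eq:diss} is nonnegative and vanishes only if $A'=\tilde A'=0$. In that case $\mathcal J$, $j$ and $\tilde\jmath$ are constant by \eqref{eq:currents}, so $\partial_tp=0$.
\end{proof}

\begin{lemma}\label{lem:dich}
For every $\gep>0$ there are $T$ and a weak neighborhood $\mathcal N$ of $\gl$ with the following property. If the frequency marginal of $\mu$ is in $\mathcal N$ and $d(S_t\mu,M)\ge\gep$ for all $t\in[0,2T+1]$, then $d(S_t\mu,Q_{\rm inc})<\gep$ for all $t\in[T,T+1]$.
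\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $T\to\infty$ and marginals tending to $\gl$. By tightness and continuity of the flow, we get an orbit in $\mathcal A$ that stays at distance at least $\gep$ from $M$ and differs from $Q_{\rm inc}$ at time $0$. Along it, $\cG$ is monotone and bounded. Any limit of its time shifts, towards $+\infty$ or $-\infty$, has constant $\cG$. Such a limit is stationary and not on $M$, so it is $Q_{\rm inc}$. Thus $\cG$ has the same limit at both ends and is constant. The orbit is then $Q_{\rm inc}$, a contradiction.
\end{proof}

\subsection{Leaving the incoherent state}
\begin{lemma}\label{lem:escape}
There are $\gep_2>0$ and $C$ such that, for all $N$, all frequencies and all initial configurations, the exit time $\tau'$ of $\mu_{N,t}$ from the ball of radius $\gep_2$ around $Q_{\rm inc}$ satisfies $\bP(\tau'>t)\le CN^2e^{-t/C}$.
\end{lemma}

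\begin{proof}
\textbf{The linearized equation.} Let $k_0(t)=\frac K2\int e^{(i\go-1/2)t}\gl(\mathrm d\go)$. With $w=s+\frac12$,
\[
\hat k_0(s)=\frac K2\int\frac w{w^2+\go^2}\gl(\mathrm d\go),\qquad \Im\frac w{w^2+\go^2}=\frac{(\go^2-|w|^2)\Im w}{|w^2+\go^2|^2}.
\]
Since $|\go|<\frac12$, the solutions of $\hat k_0(s)=1$ with $\Re s\ge0$ are real. On $[0,\infty)$ the function $\hat k_0$ has negative derivative and goes from $K/K_c>1$ to $0$. So there is exactly one solution $s_0$, and it is simple and positive. By Lemma~\ref{lem:volterra}, the resolvent of $k_0$ is $r(t)=r_\infty e^{s_0t}+O(e^{-2\gamma_1t})$, with $r_\infty\ne0$ and some $\gamma_1\in(0,\frac14)$.

For functions of $\go$, put $\mathcal Kf=(i\go-\frac12)f+\frac K2\int f\dd\gl$. The solution of $\partial_tf_t=\mathcal Kf_t$ with $f_0=1$ is
\[
f_t(\go)=e^{(i\go-1/2)t}+\int_0^te^{(i\go-1/2)(t-u)}r(u)\dd u=e^{s_0t}f^+(\go)+f^-_t(\go),
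\]
where $f^+=r_\infty/(s_0+\frac12-i\go)$ and $|f^-_t|\le Ce^{-2\gamma_1t}$, uniformly in $\go\in\R$. We have $\mathcal Kf^+=s_0f^+$ and $\mathcal Kf^-_t=\partial_tf^-_t$.

\smallskip\noindent\textbf{A function that increases.} For an empirical measure $\mu$, let
\[
Y=\int e^{i\theta}f^+\dd\mu,\qquad X(u)=\int e^{i\theta}f^-_u\dd\mu,\qquad U=\int_0^\infty e^{\gamma_1u}|X(u)|^2\dd u ,
\]
so that $z=Y+X(0)$. For any bounded function $f$ of $\go$, a direct computation gives
\[
\cL_N\int e^{i\theta}f\dd\mu=\int e^{i\theta}\mathcal Kf\dd\mu+\frac K2\Big(z\int f\dd(\gl_N-\gl)-\bar z\int e^{2i\theta}f\dd\mu\Big).
\]
Fix $\epsilon>0$ and take $\gep_2$ small. In the ball, the last term is at most $\epsilon|z|$ for $f=f^+$. By dominated convergence, the same bound holds in $L^2(e^{\gamma_1u}\mathrm du)$ for $f=f_u^-$. Integrating by parts in $u$, we get
\begin{align*}
\cL_N|Y|^2&\ge2s_0|Y|^2-2\epsilon|Y||z|+\frac1N\int|f^+|^2\dd\gl_N,\\
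\cL_NU&\le-\gamma_1U-|X(0)|^2+2\epsilon\sqrt U|z|+\frac CN .
\end{align*}
The integral $\int|f^+|^2\dd\gl_N$ is bounded below in the ball. Choose $\vartheta\in(0,1)$ small, and then $\epsilon$ small. Put $F=N(|Y|^2-\vartheta U)$ and $F^*=1+N(|Y|^2+U)$, so that $F^*\ge1+|F|$. In the ball, for some $C_1\ge1$,
\[
\cL_NF\ge F^*/C_1,\qquad \sum_j(\partial_{\varphi_j}F)^2\le C_1F^* .
\]

\smallskip\noindent\textbf{Conclusion.} Let $\iota=1/(2C_1^2)$ and $\chi(x)=\sqrt{1+\iota^2x^2}-\iota x$. Then $\chi'=-\iota\chi/\sqrt{1+\iota^2x^2}$ and $0\le\chi''\le2\iota|\chi'|$. Therefore
\[
\cL_N\chi(F)\le-|\chi'(F)|\,F^*\,(C_1^{-1}-\iota C_1)\le-\frac{\iota}{2C_1}\chi(F).
\]
So $e^{\iota t/(2C_1)}\chi(F)$, stopped at $\tau'$, is a supermartingale. Since $|F|\le CN$, we have $1/(CN)\le\chi(F)\le CN$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:range}(b)}
Let $\gep=\frac13\min(\gep_0,\gep_2)$, and take $T$ and an open neighborhood $\mathcal N$ from Lemma~\ref{lem:dich}. Shrink $\mathcal N$ so that, by Section~\ref{sec:persist}, each $\gl'\in\mathcal N$ has a linearly stable wave, with circle $M'$. Suppose that $\gl_N\to\gl'\in\mathcal N$.

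By Lemma~\ref{lem:finite}, with probability tending to one, $d(\mu_{N,n+t},S_t\mu_{N,n})\le\gep$ for all integers $n\le N$ and all $t\le2T+1$. Work on this event and let $n_0=\lceil C_2\log N\rceil$. If the system avoids $M^{\gep_0}$ up to time $n_0+2T+1$, then by Lemma~\ref{lem:dich} it stays within $2\gep$ of $Q_{\rm inc}$ during $[T,T+n_0]$. By Lemma~\ref{lem:escape}, this has vanishing probability for $C_2$ large, uniformly in the initial condition. This proves \eqref{eq:H} when $\gl'=\gl$. In general, once the system is in $M^{\gep_0}$, \eqref{eq:attract} and Lemma~\ref{lem:finite} bring it into any given neighborhood of $M'$ in a bounded time. \qed

\section{The drift and the diffusion coefficient}\label{sec:coef}
Let $\gl$ be symmetric and let $(h,0)$ be a wave. The reflection $(\theta,\go)\mapsto(-\theta,-\go)$ shows that $k(t)$ commutes with complex conjugation. It is therefore diagonal, with entries $k_1(t)$ and $k_2(t)$. By \eqref{eq:R}, \eqref{eq:jac} and \eqref{eq:da},
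\begin{equation}\label{eq:diag}
\begin{gathered}
\hat k_1(0)=K\int\partial_h\Re a\dd\gl,\qquad \hat k_2(0)=1,\\
\hat R(0)=\frac{K\kappa}h\,\mathbf i,\qquad \cE'(0)=\frac{K\kappa}{h^2}\big(1-\hat k_1(0)\big).
\end{gathered}
\end{equation}
Let $w=\int_0^\infty(P_t\sin-\Im a)\dd t$, so that $Lw=\Im a-\sin$. The function $u=1-hw'$ has mean one and solves $u'+\Phi'u=2\rho$. By \eqref{eq:q} and the uniqueness of invariant densities, $u=2\pi\tilde q$. With \eqref{eq:da}, this gives
\begin{equation}\label{eq:mob}
hw'=1-2\pi\tilde q,\qquad \partial_\go\rho=2\pi\int_\T q\tilde q .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
Linear stability and \eqref{eq:diag} give $\kappa\ne0$. The reflection preserves the dynamics and changes the signs of $\Theta$ and $c_\mu$. By \eqref{eq:gen}, it changes the sign of $\beta(\mu)$ for empirical measures, hence for all $\mu$ near $M$ by continuity. It fixes $Q_0$, so $\beta=0$.

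At $Q_0$, the definition of $\Xi_1$ and \eqref{eq:D} give $\eta_1-k*\eta_1+\Theta_1R=K\partial_\theta P_t\se$. Integrate the second component over $t\ge0$. Since $\hat k_2(0)=1$, we find $\Theta_1=hw'/\kappa$, and \eqref{eq:mob} gives the formula for $\sigma^2$.

Finally, the invertibility of the Jacobian \eqref{eq:jac} gives $|h_N-h|+|c_N|=O(e_N)$. Expand the identity $\int\Im a(\go-c_N,h_N)\dd\gl_N=0$ around $(h,0)$. As $\int\partial_h\Im a\dd\gl=0$ and $\int\partial_\go\Im a\dd\gl=\kappa/h$, we get $\kappa c_N=h\int\Im a(\go,h)\dd\gl_N+O(e_N^2)$. This is the stated formula.
\end{proof}

\section{Linear stability of the stationary profiles}\label{sec:stab}
In this section $\gl$ is symmetric with bounded support.

\subsection{A criterion}
With the notation of \eqref{eq:q}, define for complex periodic functions $A,\tilde A$
\[
\cQ_\go(A,\tilde A)=\int_\T\big(q|A'|^2+\tilde q|\tilde A'|^2\big)-2J\Re\int_\T\tilde A\,\overline{A'} .
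\]
This is the quadratic part of the dissipation in \eqref{eq:diss}. We call $\cQ_\go$ \emph{positive} if $\cQ_\go(A,\tilde A)>0$ unless both functions are constant.

\begin{lemma}\label{lem:crit}
A wave $(h,0)$ is linearly stable if $\hat k_1(0)<1$, $\kappa\ne0$, and $\cQ_\go$ is positive for every $\go\in\Supp\gl$.
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, the zero at the origin is simple. Suppose that $\hat k(s)\eta=\eta$, with $\Re s\ge0$ and $0\ne\eta\in\C^2$. Put $V=2(\eta_1\cos+\eta_2\sin)$. Let $u=u_\go$ be the solution with mean zero of the first equation below. Then $\tilde u=u_{-\go}(\cdot+\pi)$ solves the second:
\[
2su=(u'-\Phi'u-V'q)',\qquad 2s\tilde u=(\tilde u'+\Phi'\tilde u+V'\tilde q)' .
\]
By \eqref{eq:k}, $K\iint(\cos,\sin)\,u\dd\theta\dd\gl=\hat k(s)\eta$.

Since $\varpi$ is bounded above and below, the sums of a function of $x$ and a function of $y$ form a closed subspace of $L^2(\varpi)$. Let $g$ be the orthogonal projection of $(u(x)+\tilde u(y))/(2\pi\varpi)$ on this subspace. The marginals of $g\varpi$ are $u$ and $\tilde u$. Let $f$ be $V(x)-V(y)$ minus its mean under $\varpi$, and write $g=f+A(x)+\tilde A(y)$. The marginal identities show by bootstrap that $A$ and $\tilde A$ are smooth. Differentiating these identities as in \eqref{eq:q}, we find
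\begin{equation}\label{eq:lin}
2su=\big(qA'-J(A+\tilde A)\big)',\qquad 2s\tilde u=\big(\tilde q\tilde A'+J(A+\tilde A)\big)' .
\end{equation}
The same computation shows that the marginals of $f\varpi$ solve the equations for $u,\tilde u$ with $s=0$.

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\varpi\dd x\dd y\,\gl(\mathrm d\go))$, linear in its first argument. Then
\[
\langle g,f\rangle=\iint\bar V(u-\tilde u)\dd\theta\dd\gl=\frac4K\,\bar\eta\cdot\hat k(s)\eta=\frac4K|\eta|^2,\qquad
\|f\|^2=\frac4K\,\bar\eta\cdot\hat k(0)\eta\le\frac4K|\eta|^2 .
\]
Hence $\langle g,g-f\rangle=\|g-f\|^2+\langle f,g\rangle-\|f\|^2$ is real and nonnegative. Test \eqref{eq:lin} against the conjugates of $A$ and $\tilde A$, add, and take real parts:
\[
2\Re s\;\langle g,g-f\rangle=-\int\cQ_\go(A,\tilde A)\,\gl(\mathrm d\go).
\]
So $A$ and $\tilde A$ are constant for $\gl$-almost every $\go$, and \eqref{eq:lin} gives $su=0$. Since $\hat k(s)\eta\ne0$, we conclude that $s=0$.
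\end{proof}

\subsection{Positivity of the dissipation}
\begin{lemma}\label{lem:pos}
The form $\cQ_\go$ is positive for all $h>0$ if $4\pi|\go|<3+\pi/2$. For every $\Omega$, it is positive for all $|\go|\le\Omega$ if $h$ is large enough.
\end{lemma}

\begin{proof}
We may assume that $\go\ne0$ and that $A,\tilde A$ are real. By \eqref{eq:q}, the functions $m=|J|/q$ and $\tilde m=|J|/\tilde q$ have integral $4\pi|\go|$. Let $1/\vartheta$ be the maximum of $2\int\tilde AA'$ under the constraint $\int(A'^2/m+\tilde A'^2/\tilde m)=1$. It is attained, by compactness, and we must show that $\vartheta>1$.

After adding constants, a maximizer solves $A'=\vartheta m\tilde A$ and $\tilde A'=-\vartheta\tilde mA$. The argument $\chi$ of $\tilde A+iA$ then satisfies
\begin{equation}\label{eq:prufer}
\chi'=\vartheta(m\cos^2\chi+\tilde m\sin^2\chi)=\vartheta\,\frac{m+\tilde m}2\,(1+\epsilon\cos2\chi),\qquad \epsilon=\frac{m-\tilde m}{m+\tilde m},
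\end{equation}
and it increases by $2\pi n$ over a period, for some $n\ge1$. By \eqref{eq:pair},
\[
Zq(x)=\int_0^{2\pi}e^{-2\go t+2h(\cos x-\cos(x+t))}\dd t,\qquad Z\tilde q(x)=\int_0^{2\pi}e^{-2\go t+2h(\cos(x-t)-\cos x)}\dd t .
\]
The two exponents differ by $4h\cos x\,(1-\cos t)$. So $\epsilon\le0$ on the arc $\{\cos x\ge0\}$, and $\epsilon\ge0$ on the complementary arc.

Use $\chi\in\R/2\pi n\mathbb Z$ as the variable, and let $\Gamma$ be the image of the second arc. Put $\phi(t)=t_+/(1+t_+)$. Since $|\epsilon|<1$,
\[
4\pi|\go|\vartheta=\int\frac{\mathrm d\chi}{1+\epsilon\cos2\chi}\ge2\pi n-\int\phi(-\cos2\chi)\dd\chi-\int_\Gamma\big(\phi(\cos2\chi)-\phi(-\cos2\chi)\big)\dd\chi .
\]
Each arch of $\phi(\pm\cos2\chi)$ has area $\frac\pi2-1$. The first integral on the right contains $2n$ arches. In the second, the arches alternate in sign, so it is at most the area of one arch. Thus
\[
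4\pi|\go|\vartheta\ge2\pi n-(2n+1)\Big(\frac\pi2-1\Big)\ge3+\frac\pi2 ,
\]
which proves the first claim.

For the second claim, suppose that $\vartheta\le1$. On $\{\cos x\ge0\}$ we have $Zq\ge2\pi e^{-4\pi\Omega}I_0(2h)$, so $m\to0$ uniformly there as $h\to\infty$. If $\chi$ increased by $\pi$ on this arc, it would cross an interval of length $\delta$ on which $|\sin\chi|\le\delta$, for any $\delta\le1$. By \eqref{eq:prufer} we would get $\delta\le o(1)+4\pi\Omega\delta^2$, which is false for $\delta$ small and $h$ large. The other arc is treated in the same way, with $\tilde m$ and $\cos\chi$. The total increase of $\chi$ is then less than $2\pi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:range}(a) and (c)}
For $c=0$, equation \eqref{eq:wave} reads $K\Upsilon(h)=1$, where $\Upsilon(h)=h^{-1}\int\Re a\dd\gl$. By \eqref{eq:series},
\[
\frac{\Re a}h=\frac{\sum_nr_n\zeta_nh^{2n}}{\sum_n\zeta_nh^{2n}},\qquad r_n=\frac{(n+1)\zeta_{n+1}}{2\zeta_n}=\frac{2n+1}{(n+1)^2+4\go^2}.
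\]
So $\Upsilon$ is positive and continuous on $[0,\infty)$, with $\Upsilon(0)=1/K_c$ and $\Upsilon(h)\le1/h$. At a solution, \eqref{eq:diag} gives $\hat k_1(0)=1+Kh\Upsilon'(h)$.

\smallskip\noindent\textbf{Part (a).} The difference $r_n-r_{n+1}$ has the sign of $2n^2+4n+1-8\go^2$. If $8\go^2\le1$, the sequence $(r_n)$ is therefore nonincreasing and not constant. Now $h\partial_h(\Re a/h)$ is the covariance of $2n$ and $r_n$ under the weights $\zeta_nh^{2n}/\cZ$, so it is negative. This gives the number of solutions, and also $\hat k_1(0)<1$.

Next, $1-\partial_\go\rho=(\cZ^2-\cZ+\go\partial_\go\cZ)/\cZ^2$. The ratios $\zeta_{n+1}/\zeta_n$ decrease and $\zeta_0=1$. So for $n\ge1$ the coefficient of $h^{2n}$ in $\cZ^2-\cZ$ is $\sum_{l=0}^{n-1}\zeta_l\zeta_{n-l}\ge n\zeta_n$. The coefficient of $h^{2n}$ in $-\go\partial_\go\cZ$ is $\zeta_n\sum_{l=1}^n8\go^2/(l^2+4\go^2)<n\zeta_n$. Hence $\kappa>0$. Finally $4\pi/\sqrt8<4.45<3+\pi/2$, so Lemmas~\ref{lem:pos} and~\ref{lem:crit} give linear stability.

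If $\gl=\frac12(\delta_\go+\delta_{-\go})$ with $8\go^2>1$, then $r_1>r_0$, and $\Upsilon'(h)>0$ for small $h>0$. For $K$ slightly below $K_c$ there are thus at least two solutions, and $\hat k_1(0)>1$ at the smallest one. Since $\hat k_1(s)\to0$ as $s\to+\infty$, the function $\cE$ has a positive zero.

\smallskip\noindent\textbf{Part (c).} For $|\go|\le\Omega$, the density $\varpi$ is at most $e^{4\pi\Omega}$ times its value at $\go=0$, which is proportional to $e^{2h\cos x}e^{-2h\cos y}$. By Laplace's method, as $h\to\infty$ and uniformly in $\go$, we have $\Re a\to1$ and
\[
\partial_h\Re a=\operatorname{Var}_\varpi(\cos x-\cos y)\le\iint(2-\cos x+\cos y)^2\varpi=O(h^{-2}).
\]
By \eqref{eq:mob}, also $\partial_\go\rho\le e^{8\pi\Omega}I_0(2h)^{-2}$. So there is $h_0$ such that, for $h\ge h_0$, we have $\Upsilon'(h)<0$ and $\kappa>0$, and Lemma~\ref{lem:pos} applies. For $K>1/\min_{[0,h_0]}\Upsilon$ there is exactly one solution. It is larger than $h_0$, and it is linearly stable by Lemma~\ref{lem:crit}. \qed

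\appendix
\section{Semigroup, resolvent and finite time estimates}

\begin{lemma}\label{lem:semigroup}
Let $h,h'$ stay in a bounded set. There is $\gamma_0>0$ such that, for each $m\ge0$ and uniformly in $\go\in\R$,
\[
\Big\|P_tf-\int fq\Big\|_{C^m}+\sqrt t\,\|\partial_\theta P_tf\|_{C^m}\le Ce^{-\gamma_0t}\|f\|_{C^m}.
\]
If $P'_t$ is the semigroup with parameters $(\go',h')$, then
\begin{equation}\label{eq:lip}
\|(P_t-P'_t)f\|_{C^m}+e^{\gamma_0t}\|\partial_\theta(P_t-P_t')f\|_{C^m}\le C(|\go-\go'|+|h-h'|)\|f\|_{C^m}.
\end{equation}
Moreover,
\begin{equation}\label{eq:da}
\partial_\go a=\int_0^\infty\!\!\int_\T q\,\partial_\theta P_t\se\dd\theta\dd t,\qquad \partial_ha=\int_0^\infty\!\!\int_\T q\,V_{\mathbf 1}P_t\se\dd\theta\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The semigroup of $\frac12\partial_\theta^2+\go\partial_\theta$ is the heat semigroup composed with a translation. It gains one derivative at cost $Ct^{-1/2}$, in $C^m$ and in Sobolev norms, whatever $\go$ is. Duhamel's formula for the term $-h\sin\theta\,\partial_\theta$ and the singular Gronwall lemma extend this to $P_t$ for $t\le1$. In particular $P_1$ maps $L^2$ into every $C^m$, uniformly. Since $q$ is uniformly bounded above and below, it satisfies a uniform Poincar\'e inequality. This gives exponential decay in $L^2(q)$, and the first estimate follows.

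The identity $P_t-P'_t=\int_0^tP_{t-s}(L-L')P'_s\dd s$ gives \eqref{eq:lip}, because $L-L'$ is of first order. Letting $t\to\infty$ in the same identity gives \eqref{eq:da}.
\end{proof}

\begin{lemma}\label{lem:volterra}
Let $k$ be a continuous matrix kernel with $|k(t)|\le Ce^{-\gamma''t}$, and let $0<\gamma'<\gamma''$. Suppose that $\det(I-\hat k)$ has a single zero $s_0$ in $\{\Re s\ge-\gamma'\}$, that it is simple, and that $\Re s_0\ge0$. Then the resolvent $r=\sum_{n\ge1}k^{*n}$ satisfies $r(t)=r_\infty e^{s_0t}+O(e^{-\gamma't})$, where $r_\infty$ is the residue of $(I-\hat k)^{-1}$ at $s_0$. Moreover $(I-\hat k(s_0))r_\infty=0$.
\end{lemma}

\begin{proof}
The transform of $r-k$ is $\hat k^2(I-\hat k)^{-1}$. It tends to zero at infinity by the Riemann--Lebesgue lemma. It is integrable on the vertical lines of $\{\Re s\ge-\gamma'\}$ that avoid $s_0$, by Plancherel's theorem. Move the line of the inversion formula to $\Re s=-\gamma'$. For the last claim, take residues in $(I-\hat k)(I-\hat k)^{-1}=I$.
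\end{proof}

\begin{lemma}\label{lem:finite}
The map $(t,\mu)\mapsto S_t\mu$ is continuous. If $(\gl_N)$ is tight, then for all $T,\gep>0$ there is $\alpha>0$ such that, for $N$ large and all initial configurations,
\[
\bP\Big(\sup_{t\le T}d(\mu_{N,t},S_t\mu_{N,0})>\gep\Big)\le e^{-\alpha N}.
\]
\end{lemma}

\begin{proof}
Two rotators driven by the same noise, in fields bounded by $K$, satisfy
\[
|X_t-X'_t|\le e^{Kt}\Big(|X_0-X_0'|+t|\go-\go'|+\int_0^t|H-H'|\Big).
\]
Distances on $\T$ are at most $\pi$, so Picard iteration and Gronwall's lemma give existence, uniqueness and continuity of the flow without any moment assumption.

Let $\bar\mu_t$ be the empirical measure of the independent rotators that have the same data as the $\varphi_j$ but move in the deterministic field $Kz(S_t\mu_{N,0})$. Its mean is $S_t\mu_{N,0}$. Put $\Delta=\sup_{t\le T}d(\bar\mu_t,S_t\mu_{N,0})$. By Gronwall's lemma, the supremum in the statement is at most $C\Delta$.

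We have $\bE\Delta\to0$, uniformly in the configuration. To see this, discard the large frequencies by tightness, replace $[0,T]$ and the test functions by finite nets, and use that each remaining average has variance $O(1/N)$. Finally, changing one of the $N$ independent paths changes $\Delta$ by at most $2/N$, so McDiarmid's inequality concludes the proof.
\end{proof}

\end{document}
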